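\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\partial}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
\newtheorem{problem}{Problem}}

\begin{document}

\par\noindent{\LARGE\bf Classification of Potential Symmetries\\
of All Orders for Linear Parabolic Equations\par}

{\vspace{8mm}\par\noindent\hspace*{6mm}\parbox{115mm}{\small
We classify the potential symmetries of all orders for linear $(1+1)$-dimensional second-order parabolic equations with analytic coefficients. Every class of equations connected by Darboux transformations contains a model equation whose Lie symmetries, projected to the space of independent variables, include those of all other members. As a result, the projections of all potential symmetries of a fixed equation form a Lie algebra of dimension $0$, $1$, $3$ or $5$, and this algebra is realized by a single potential system. The potential symmetries of the heat equation are exactly the conjugates of its Lie symmetries by elements of the Weyl algebra. A stationary equation has a pure potential symmetry if and only if its Schr\"odinger operator satisfies a string or ladder relation, and then the strict orders of its potential symmetries are unbounded. The generalized Kolmogorov problem is solved for stationary equations.
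}\par\vspace{6mm}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This paper is concerned with the potential symmetries of the equations
\begin{equation}\label{EqGen}
u_t=A(t,x)u_{xx}+B(t,x)u_x+C(t,x)u,\qquad A\ne0,
\end{equation}
with analytic coefficients. The class includes the backward and forward equations of one-dimensional diffusions and, over the complex numbers, the time-dependent Schr\"odinger equations.

The point symmetries of these equations have been known since Lie~\cite{Lie,Ovs}. Apart from those due to linearity, an equation has $0$, $1$, $3$ or $5$ independent ones. Potential symmetries~\cite{BRK} are point symmetries of the systems obtained by adjoining potentials of conservation laws. They are much harder to classify, because the potential systems of one linear equation depend on arbitrarily many solutions of the adjoint equation. Pucci and Saccomandi~\cite{PS} asked for existence criteria. Even for the heat equation, the description of all potential symmetries was recorded as an open problem in~\cite{IP}.

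The closest earlier work is that of Popovych, Kunzinger and Ivanova~\cite{PKI}. They proved that each potential system is equivalent to a single equation of the form~\eqref{EqGen}, which a Darboux transformation maps to the initial one. They characterized the individual potential systems that carry symmetries, and they classified the symmetries of the heat equation that involve one potential. This leaves open how the symmetries of the \emph{different} potential systems of a fixed equation are related. The problems that conclude their paper ask, in particular, when the orders of potential symmetries are bounded, when pure potential symmetries exist, and when an equation reduces to the heat equation by point and Darboux transformations. The last question is the generalized Kolmogorov problem of Bluman and Shtelen~\cite{BS}.

The local generalized symmetries of the heat equation are described in~\cite{KP}. Wide classes of its nonlocal symmetry operators, which need not come from point symmetries of any potential system, were recently constructed in~\cite{Anco}. For the Schr\"odinger equation, a first-order Darboux transformation between real potentials becomes stationary in suitable coordinates~\cite{CIJN,FGKR}. That result rests on the reality condition and does not extend to diffusion equations.

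Our main result is a rigidity statement: \emph{if two equations connected by Darboux transformations have Lie symmetries with linearly independent projections to the $(t,x)$-plane, then both come from an equation with inverse square potential.} The number of transformations and the solutions used to build them are arbitrary. It follows that \emph{Lie's list $0$, $1$, $3$, $5$ remains valid for the projections of the potential symmetries of all orders taken together.} In dimensions $3$ and $5$ we also find the potential symmetries themselves.

Section~\ref{SecBackground} recalls the known results that we use. Section~\ref{SecAux} contains general lemmas on intertwining operators. In Section~\ref{SecRational} we show that the time dependence of the nonlocal symmetries of a stationary equation is governed by an algebraic curve. Passing to the limit at a suitable point of this curve gives the rigidity theorem of Section~\ref{SecRigidity}. The classification is derived in Section~\ref{SecClassification}, and existence and orders are treated in Section~\ref{SecOrders}. The last section states what remains open.

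All considerations are local and complex-analytic. Functions are meromorphic on a domain in~$\CC^2$, which may be replaced by a smaller one finitely many times in an argument. Real-analytic equations are included by complexification. We write $\cM$ for the field of meromorphic functions. On a polydisc, $\cM_t$ and $\cM_x$ are its subfields of functions of one variable, and $\cO_x$ is the ring of holomorphic functions of~$x$. The fields $\cM_t$ and $\cM_x$ are linearly disjoint over~$\CC$. An object is \emph{stationary} if it does not depend on~$t$.

\section{Background on Lie and potential symmetries}\label{SecBackground}

Put $\p=\p_x$, $H_V=-\p^2+V$ and $L_V=\p_t+H_V$. Every equation~\eqref{EqGen} is reduced by a point transformation to an equation $L_Vu=0$, which we identify with~$L_V$. It suffices to study the potential symmetries of the reduced equations~\cite[Section~10]{PKI}. Their equivalence transformations are
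\begin{equation}\label{EqEquiv}
\tilde t=T(t),\quad \tilde x=\sqrt{T_t}\,x+X^0(t),\quad \tilde u=e^{\phi(t,x)}u,
\end{equation}
where $\phi$ is at most quadratic in~$x$ and is determined by $T$ and $X^0$ up to an arbitrary function of~$t$. They add to $V$ a polynomial of degree at most two in~$x$ and divide the result by~$T_t$.

A \emph{Lie symmetry operator} of $L_V$ is a differential operator in~$\p$ of order at most two that commutes with~$L_V$. It has the form $Q=-\tau H_V+\xi\p+\zeta$ and corresponds to the Lie symmetry $\tau\p_t+\xi\p_x-\zeta u\p_u$. Its \emph{projection} $\tau\p_t+\xi\p_x$ determines it up to an additive constant. The projections form a Lie algebra $\fg(V)$, which is defined by the equations
\begin{equation}\label{EqDet}
\tau=\tau(t),\quad \xi=\tfrac12\tau_tx+\sigma(t),\quad
\tau Y_t+\xi Y_x+3\xi_xY=\tfrac12\xi_{tt},\quad Y:=V_x.
\end{equation}
The symmetries that add a solution to~$u$ are disregarded throughout.

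\begin{theorem}[\cite{Lie,Ovs}]\label{ThLie}
The dimension of $\fg(V)$ is $0$, $1$, $3$ or $5$. It equals $3$ (resp.\ $5$) iff a transformation~\eqref{EqEquiv} reduces $V$ to $\mu x^{-2}$ with $\mu\ne0$ (resp.\ to~$0$). An element of $\fg(V)$ with $\tau\ne0$ can be transformed to~$\p_t$ in such a way that $V$ becomes stationary. If $\fg(V)$ has a nonzero element with $\tau=0$, then $\dim\fg(V)=5$.
\end{theorem}

Let $\cD=\cM[\p]$. Its skew field of fractions $\cM(\p)$ is contained in the skew field $\cM((\p^{-1}))$ of formal pseudodifferential operators. We call the elements of these three rings \emph{differential}, \emph{rational} and \emph{formal} operators. The coefficients of a rational operator are those of its expansion in~$\p^{-1}$. A nonzero operator $S$ is an \emph{intertwiner} $L_V\to L_U$ if $L_US=SL_V$, i.e.,
\begin{equation}\label{EqInt}
S_t+H_US-SH_V=0.
\end{equation}
The solutions of~\eqref{EqInt} with $U=V$ are the \emph{symmetries} of~$L_V$. The leading coefficient of an intertwiner depends only on~$t$. Hence conjugation by an intertwiner preserves the order and the first two coefficients of a symmetry. A transformation~\eqref{EqEquiv}, applied to both equations, maps intertwiners to intertwiners.

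The monic differential intertwiners are exactly the Darboux transformations~\cite{MS}
\[
Dw=\frac{W(\psi^1,\dots,\psi^p,w)}{W(\psi^1,\dots,\psi^p)},\qquad
U=V-2\bigl(\ln W(\psi^1,\dots,\psi^p)\bigr)_{xx},
\]
where $W$ is the Wronskian in~$x$ and the $\psi^i$ are linearly independent solutions of~$L_V$. Indeed, $L_V$ acts as a connection on the functions annihilated by~$D$, and one takes a horizontal basis. We put $\ker D=\langle\psi^1,\dots,\psi^p\rangle$.

The following facts are proved in~\cite[Sections~6, 9 and~10]{PKI}. To find all potential symmetries of~$L_V$, of any level, it suffices to consider the systems
\[
v^i_x=\alpha^iu,\quad v^i_t=\alpha^iu_x-\alpha^i_xu,\quad i=1,\dots,p,
\]
where the $\alpha^i$ are linearly independent solutions of the adjoint equation. Such a system is equivalent to one equation $L_Uw=0$, with $u=Dw$ for a Darboux transformation $D\colon L_U\to L_V$ of order~$p$. Every such $D$ arises in this way. The Lie symmetries of the system are the prolongations of those of~$L_U$. A Lie symmetry operator $Q$ of $L_U$ gives a potential symmetry of strictly $p$-th order iff $\ker D$ has no nonzero $Q$-invariant subspace.

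The variation of $u$ induced by $Q$ is $DQw$. We can therefore use the following definition.

\begin{definition}\label{DefPot}
A \emph{potential symmetry} of $L_V$ is a rational operator $R=DQD^{-1}$, where $D\colon L_U\to L_V$ is a differential intertwiner and $Q$ is a Lie symmetry operator of~$L_U$. Its \emph{projection} is that of~$Q$. Its \emph{strict order} $s(R)$ is the least order of $D$ in such a representation. It is \emph{pure} if $s(R)>0$, i.e., if it is not differential. The set of the projections of all potential symmetries of $L_V$ is denoted by~$\fp(V)$.
\end{definition}

Different potential symmetries live on different potential systems, and a symmetry of one system need not lift to a larger one. It is thus not evident even that $\fp(V)$ is a vector space.

\section{Rational intertwiners}\label{SecAux}

A \emph{fractional left ideal} is a nonzero finitely generated left $\cD$-submodule of $\cM(\p)$. It equals $\cD S$ for a unique monic~$S$. Sums and intersections of two fractional left ideals are fractional left ideals, and the quotient of two nested ones has finite dimension over~$\cM$. The same holds for right ideals.

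\begin{lemma}\label{LemIdeals}
A monic rational operator $S$ is an intertwiner from $L_V$ to some $L_U$ iff $\cD S$ is stable under $\nabla\colon A\mapsto A_t-AH_V$. It is an intertwiner from some $L_U$ to $L_V$ iff $S\cD$ is stable under $A\mapsto A_t+H_VA$.
\end{lemma}

\begin{proof}
Since $\nabla(BS)=B_tS+B\nabla S$, the stability of $\cD S$ means that $SH_VS^{-1}-S_tS^{-1}$ is differential. This operator differs from $-\p^2$ by terms of order at most zero, so it is then of the form~$H_U$. The second statement is symmetric to the first.
\end{proof}

We call $L_U$ a \emph{Darboux transform} of $L_V$ if there is a differential intertwiner $L_V\to L_U$. Two equations are \emph{Darboux equivalent} if there is a rational intertwiner $S$ between them. Lemma~\ref{LemIdeals}, applied to $\{A\in\cD\mid AS\in\cD\}$, gives $S=A^{-1}B$ with differential intertwiners $A$ and~$B$. Thus Darboux equivalent equations are those connected by a chain of Darboux transformations, their inverses and multiplications by functions of~$t$. This is a form of the isogeny relation studied in~\cite{CS}.

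\begin{note}
Definition~\ref{DefPot} agrees with the strict order of~\cite{PKI}. The operators $D$ that represent a given $R$ generate the nonzero right ideals of $\cD$ stable under $A\mapsto RA$ and $A\mapsto A_t+H_VA$. These ideals are closed under addition, so there is a largest one, $D_{\min}\cD$. If $D=D_{\min}E$, then $\ker E\subseteq\ker D$ is $Q$-invariant. Conversely, the Darboux transformation built from a $Q$-invariant subspace of $\ker D$ is a right factor of $D$ that conjugates $Q$ to a Lie symmetry operator. Hence $\ord D=s(R)$ iff $\ker D$ has no nonzero $Q$-invariant subspace.
\end{note}

For $U=V$ the next bound is known; see, e.g.,~\cite{Serg}.

\begin{lemma}\label{LemDim}
The differential intertwiners $L_V\to L_U$ of order at most $N$, together with zero, form a space of dimension at most $(N+1)(N+2)/2$.
\end{lemma}

\begin{proof}
Take a finite-dimensional subspace, and move the origin to a point where its elements, $U$ and $V$ are holomorphic. Give $t$, $x$, $\p$ the weights $2$, $1$, $-1$. By~\eqref{EqInt}, the part of lowest weight in the Taylor expansion of an intertwiner is a symmetry of the heat equation with polynomial coefficients. Such a symmetry is determined by its value at $t=0$. It is therefore a linear combination of the operators $(x+2t\p)^a\p^b$, and its order is the largest value of $a+b$ that occurs. So the associated graded space satisfies the bound.
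\end{proof}

The choice of ideal in the next proof is modelled on the construction of tidy subgroups in~\cite{Willis}.

\begin{lemma}\label{LemDescent}
Let $\FF\subseteq\cM$ be a subfield closed under $\p_t$ and $\p_x$, and let $V\in\FF$.

1) A rational operator with coefficients in $\FF$ belongs to $\FF(\p)$.

2) Let $R\in\FF(\p)$ be a symmetry of~$L_V$. If $SRS^{-1}$ is differential for some rational intertwiner $S\colon L_V\to L_U$, then there is such an intertwiner with $S\in\FF(\p)$ and $U\in\FF$.
\end{lemma}

\begin{proof}
1) For a monic $A\in\cD$ of fixed order, the condition $AR\in\cD$ is a system of linear algebraic equations over~$\FF$ for the coefficients of~$A$. If it is solvable in an extension of~$\FF$, it is solvable in~$\FF$.

2) Embed $\cM$ in a differential field $\mathcal U$ in which $\FF$ is the fixed field of the differential automorphisms over~$\FF$. A sufficiently saturated and homogeneous differentially closed field has this property~\cite{McG}. Lemma~\ref{LemIdeals} and part~1 remain valid over~$\mathcal U$.

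Call a fractional left ideal of $\mathcal U[\p]$ \emph{good} if it is stable under $\nabla$ and under right multiplication by~$R$. Good ideals exist by assumption, and they are closed under finite sums and intersections. Among the intersections of good ideals with $\mathcal U[\p]$, one of least codimension therefore contains all the others. Denote it by~$I$. Among the good ideals $J\supseteq I$, one with the least $\dim J/I$ is contained in all the others. This $J$ is invariant under all differential automorphisms over~$\FF$. Its monic generator $S$ thus has coefficients in~$\FF$, and part~1 and Lemma~\ref{LemIdeals} apply.
\end{proof}

For a valuation $v$ we write $a\preceq b$, $a\prec b$ and $a\asymp b$ when $v(a)\geqslant v(b)$, $v(a)>v(b)$ and $v(a)=v(b)$, respectively. The symbol $o(1)$ denotes an element $\prec1$, and $\bar a$ is the residue of an element $a\preceq1$.

\begin{lemma}\label{LemGauss}
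Let $\EE$ be a valued field with commuting derivations $\p=\p_x$ and~$\p_t$. Suppose that $a_x\preceq a$ and $a_t\preceq\rho a$ for all $a\in\EE$ and a fixed $\rho\in\EE$.

1) The valuation extends to $\EE(\p)$ with $\p\asymp1$ and with the residue skew field $\bar\EE(\p)$. Moreover, $S_t\preceq\rho S$ for all $S\in\EE(\p)$.

2) If $S\in\EE(\p)$ is an intertwiner $L_V\to L_U$ and $V\preceq1$, then $U\preceq\max(1,\rho)$.

3) Suppose in addition that $\rho\preceq1$ and $S=\fm S_1$, where $\fm\in\EE$, $\fm_x=0$ and $S_1\asymp1$. Then $\bar S_1$ is an intertwiner $L_{\bar V}\to L_{\bar U+c}$, where $c$ is the residue of $\fm_t/\fm$.
\end{lemma}

\begin{proof}
Use the Gauss extension $v(\sum a_j\p^j)=\min v(a_j)$. Conjugation by $a\in\EE^\times$ sends $\p$ to $\p+a_x/a$ and hence preserves~$v$. The operators with $v\geqslant0$ reduce to the domain $\bar\EE[\p]$. So $v$ is additive on products and extends to fractions. The formula $(A^{-1}B)_t=A^{-1}B_t-A^{-1}A_tA^{-1}B$ gives the bound on~$S_t$. It also shows that reduction commutes with $\p_t$ if $\rho\preceq1$. Part~2 follows from $U=(SV+[\p^2,S]-S_t)S^{-1}$. For part~3, divide~\eqref{EqInt} by $\fm$ and reduce.
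\end{proof}

\begin{lemma}\label{LemClear}
Let $H_1$ and $H_2$ be stationary Schr\"odinger operators. Let $Z\subset\cM_x(\p)$ be a finite-dimensional complex space stable under $A\mapsto H_2A-AH_1$. Then $\chi(H_2)Z\subset\cM_x[\p]$ for some nonzero polynomial~$\chi$. In particular, a stationary rational intertwiner between stationary equations yields stationary differential intertwiners in both directions.
\end{lemma}

\begin{proof}
The left ideal $I=\{B\in\cM_x[\p]\mid BZ\subset\cM_x[\p]\}$ is nonzero, and $IH_2\subseteq I$. Right multiplication by $H_2$ is thus an endomorphism of the differential module $\cM_x[\p]/I$. The endomorphism algebra of this module has finite dimension over~$\CC$, so $I$ contains some $\chi(H_2)\ne0$.
\end{proof}

\section{Rational symmetries of stationary equations}\label{SecRational}

In this section we fix a polydisc and $P\in\cO_x$, and put $H=H_P$. An operator $R=\sum_{j\geqslant0}r_j\p^{n-j}$ is a symmetry of $L_P$ iff $R_t=[R,H]$, i.e., iff $r_{0,x}=0$ and
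\begin{equation}\label{EqRec}
2r_{j+1,x}=r_{j,t}-r_{j,xx}-\sum_{i<j}\binom{n-i}{j-i}r_iP^{(j-i)},\qquad j\geqslant0.
\end{equation}
By induction, $r_j\in\cO_x\otimes\cM_t$.

Let $\cR$ be the skew field of rational symmetries of~$L_P$. The leading coefficients of its elements of order zero, together with~$0$, form a field~$F$. We have $\CC\subseteq F\subseteq\cM_t$, and $F$ is closed under differentiation. The square of the leading coefficient of any nonzero $R\in\cR$ lies in~$F$, as one sees from $R^2H^{-\ord R}$.

The first lemma is a dimension count in the spirit of Burchnall and Chaundy~\cite{BC}.

\begin{lemma}\label{LemTrdeg}
The transcendence degree of $F$ over $\CC$ is at most one.
\end{lemma}

\begin{proof}
Suppose that $R_1,R_2\in\cR$ have order zero and algebraically independent leading coefficients. Then the operators $R_1^aH^cR_2^b$ are linearly independent. Indeed, in a linear relation the terms with the largest $c$ would give an algebraic relation between the leading coefficients.

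The left ideals $I_n=\{A\in\cD\mid AR_1^a\in\cD,\ 0\leqslant a\leqslant n\}$ are stable under~$\nabla$, since $(\nabla A)R_1^a=\nabla(AR_1^a)$. The map $A\mapsto AR_1^n$ embeds $I_n/I_{n+1}$ in $\cD/I_1$. Hence the monic generator $A_n$ of $I_n$ has order $O(n)$, and it is an intertwiner from $L_P$ by Lemma~\ref{LemIdeals}. Symmetrically, there is a differential intertwiner $B_n$ to $L_P$, of order $O(n)$, such that $R_2^bB_n\in\cD$ for $0\leqslant b\leqslant n$.

The operators $A_nR_1^aH^cR_2^bB_n$ with $0\leqslant a,b,c\leqslant n$ are then $(n+1)^3$ independent differential intertwiners of order $O(n)$ between the same two equations. For large $n$ this contradicts Lemma~\ref{LemDim}.
\end{proof}

Next we show that all coefficients are obtained from the leading ones by integration.

\begin{lemma}\label{LemIter}
Let $\cR'$ be a skew subfield of $\cR$ containing $\CC(H)$, and let $K_0$ be the field generated by the leading coefficients of its elements. Let $K$ be the smallest $K_0$-subalgebra of $\cM_t$ that contains every $y\in\cM_t$ with $y_t\in K$. Then all coefficients of the elements of $\cR'$ lie in $\cO_x\otimes K$. If the elements of $\cR'$ of order zero have constant leading coefficients, then all elements of $\cR'$ are stationary.
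\end{lemma}

\begin{proof}
Since $R_t=[R,H]$, the skew field $\cR'$ is closed under~$\p_t$. So are $K_0$ and~$K$. Let $F'\subseteq F$ be the field defined by the elements of $\cR'$ of order zero.

We prove by induction on $m\geqslant1$ that $r_0,\dots,r_{m-1}\in\cO_x\otimes K$ for every $R=\sum r_j\p^{n-j}\in\cR'$, where $r_0=0$ is allowed. This is clear for $m=1$. If it holds for~$m$, then~\eqref{EqRec} gives $r_m\in\cO_x\otimes K+\cM_t$. Thus $r_m$ defines a class $\delta_n(R)$ in the $K_0$-vector space $\cM_t/K$, and we must show that this class vanishes.

The map $\delta_n$ is $\CC$-linear and commutes with~$\p_t$. It vanishes on stationary operators and, by the induction hypothesis, on operators of order less than~$n$. The formula for the coefficients of a product gives
\[
\delta_{n+n'}(RR')=r_0\,\delta_{n'}(R')+r_0'\,\delta_n(R).
\]
Hence $\delta_0$ induces a derivation $\delta\colon F'\to\cM_t/K$ over $\CC$ that commutes with~$\p_t$.

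If $F'=\CC$, then $\delta=0$. Otherwise choose a nonconstant $f\in F'$ and put $y=\delta(f)/f_t$. By Lemma~\ref{LemTrdeg}, $F'$ is algebraic over $\CC(f)$, so $\delta(g)=g_ty$ for all $g\in F'$. The equality $\delta(f_t)=\delta(f)_t$ now reads $f_{tt}y=f_{tt}y+f_ty_t$. Thus $y_t=0$ in $\cM_t/K$, and $y=0$ by the definition of~$K$. So $\delta=0$ in both cases. For $R$ of order $n$ we get $0=\delta_0(R^2H^{-n})=\pm2r_0\delta_n(R)$, which completes the induction.

If $F'=\CC$, then $K_0=\CC$, and the same induction works with $\CC$ in place of~$K$.
\end{proof}

One special case of the rigidity theorem needs a further lemma. Below $\CC\langle g\rangle$ is the field generated by a function $g$ and its derivatives.

\begin{lemma}\label{LemX}
If $F\ne\CC$ and $x$ is transcendental over $\CC\langle P_x\rangle$, then $t$ is algebraic over~$F$.
\end{lemma}

\begin{proof}
\emph{Step 1.} By Zorn's lemma, choose a differential $\CC$-subalgebra $\mathcal A\subset\cO_x$ that contains $P_x$ and is maximal among those over which $x$ is transcendental. We claim that a primitive $y$ of an element of $\mathcal A$ lies in $\mathcal A+\CC x$. If $y\notin\mathcal A$, then $x$ and $y$ are algebraically dependent over~$\mathcal A$. Ostrowski's theorem~\cite{Ostr} states that algebraically dependent primitives have a nontrivial linear combination with constant coefficients in the ground field. Hence $y-cx\in\mathop{\rm Frac}\mathcal A$ for some $c\in\CC$, and $y-cx\in\mathcal A$ by maximality.

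Integration by parts now shows that $\mathcal A[x]$ is closed under integration. By~\eqref{EqRec}, all symmetries have coefficients in $\mathcal A[x]\otimes\cM_t$. Put $\EE=\mathop{\rm Frac}(\mathcal A\otimes\cM_t)$. Then $x$ is transcendental over~$\EE$, and $\cR\subseteq\EE(x)(\p)$ by Lemma~\ref{LemDescent}.

\emph{Step 2.} The skew field $\EE(x)(\p)$ is the field of fractions of the Ore polynomial ring $\EE(\p)[x]$. By Euclidean division, each of its elements $R$ is uniquely the sum of a polynomial $R^+\in\EE(\p)[x]$ and an element of negative degree in~$x$. The derivations $\p_t$ and $[H,\cdot\,]$ map both $\EE(\p)$ and $x$ into $\EE(\p)$, because $P_x\in\EE$. They therefore commute with $R\mapsto R^+$. In particular, $R^+\in\cR$ whenever $R\in\cR$.

We claim that some symmetry in $\EE(\p)[x]$ is nonstationary. Suppose not, and take $R\in\cR$ with $R_t\ne0$, which exists since $F\ne\CC$. Then $R\ne R^+$, and $N=((R-R^+)^{-1})^+$ is a stationary symmetry of positive degree. We obtain $(R_tN^m)^+=((RN^m)^+)_t=0$ for all $m$, which is impossible for large~$m$.

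\emph{Step 3.} Let $\Delta$ be the derivation of $\EE(x)$ with $\Delta\EE=0$ and $\Delta x=1$, acting on coefficients. It commutes with $\p_t$ and $\p_x$ and preserves~\eqref{EqRec}. Suppose that $R$ is a symmetry and that the coefficients of $\Delta R$ lie in $\cO_x[t]$. We show by induction that those of $R$ do too.

If $r_i\in\cO_x[t]$ for $i<j$, then~\eqref{EqRec} gives $r_j\in g+\cO_x[t]$ with $g\in\cM_t$. For large $m$ it also gives
\[
\p_t^mr_{j+1}=\tfrac12xg^{(m+1)}+h,\qquad h\in\cM_t.
\]
Applying $\Delta$, we find $g^{(m+1)}=2\p_t^m\Delta r_{j+1}=0$ for large~$m$. Hence $r_j\in\cO_x[t]$.

The symmetry found in Step~2 is annihilated by a power of~$\Delta$, so its coefficients lie in $\cO_x[t]$. Thus the skew field $\cR'$ of rational symmetries with coefficients in $\cO_x\otimes\CC(t)$ has a nonstationary element. By the last statement of Lemma~\ref{LemIter}, $F\cap\CC(t)\ne\CC$.
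\end{proof}

We can now expand rational symmetries at the points of an algebraic curve. By Lemmas~\ref{LemDescent}, \ref{LemTrdeg} and~\ref{LemIter}, every $R\in\cR$ lies in $\FF(\p)$ for a differential field of the form
\begin{equation}\label{EqField}
\FF=\cM_x\cdot k(y_1,\dots,y_m),\qquad y_i\in\cM_t,\quad (y_i)_t\in k[y_1,\dots,y_{i-1}].
\end{equation}
Here $k\subset\cM_t$ is a field of algebraic functions of one variable that is closed under differentiation. If $F\ne\CC$, it is generated by finitely many leading coefficients. If $F=\CC$, we take $k=\CC(t)$ and $m=0$. We may replace $k$ by any finite extension inside~$\cM_t$.

Let $X$ be the compact Riemann surface of~$k$. The inclusion $k\subset\cM_t$ comes from a holomorphic map of the $t$-disc to~$X$. For nonconstant $f\in k$, the form $dt=df/f_t$ is a meromorphic differential on~$X$, and the $y_i$ are built from iterated integrals of meromorphic differentials. Fix a point of $X$ with a local parameter $z\in k$, and put $\ell=\ln z$ and $\rho=z_t/z$. Analytic continuation along a path to this point embeds $k[y_1,\dots,y_m]$ in $\CC((z))[\ell]$. This gives an embedding of differential fields
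\begin{equation}\label{EqEmb}
\FF\hookrightarrow\cM_x((\ell^{-1}))((z)),\qquad \p_t=\rho\,(z\p_z+\p_\ell).
\end{equation}
We give the target its natural valuation, in which $z\prec\ell^{-n}\prec1$ for all $n>0$. The residue field is~$\cM_x$, and the leading term of a nonzero element is a monomial $z^i\ell^j$ times a function of~$x$. Termwise differentiation shows that
\begin{equation}\label{EqEst}
\begin{array}{l}
a_x\preceq a,\qquad a_t\preceq\rho a,\qquad a_t\prec\rho/\ell\quad\mbox{if } a\preceq1,\\[.5ex]
a_t\asymp\rho a\quad\mbox{if } a\asymp z^i\ell^j \mbox{ with } i\ne0.
\end{array}
\end{equation}
The condition $\rho\preceq1$ means that $dt=dz/(\rho z)$ has a pole at the chosen point. In that case $\p_t$ acts trivially on the residue field.

\section{Lie symmetries within a Darboux class}\label{SecRigidity}

\begin{proposition}\label{PropKey}
Suppose that a stationary equation $L_P$ is Darboux equivalent to an equation $L_U$ with $\fg(U)\not\subseteq\langle\p_t\rangle$. Then there is a stationary differential intertwiner $L_{P_0}\to L_P$, where
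\begin{equation}\label{EqP0}
P_0=c_2x^2+c_1x+c_0\quad\mbox{or}\quad P_0=\frac{\mu}{(x-x_0)^2}+c_2(x-x_0)^2+c_0
\end{equation}
with constant parameters. In both cases $\dim\fg(P_0)\geqslant3$.
\end{proposition}

\begin{proof}
Take $\tau\p_t+\xi\p_x\in\fg(U)\setminus\langle\p_t\rangle$, so that $\xi\ne0$. By Theorem~\ref{ThLie} we may assume that $\tau\ne0$. If $\tau$ is constant, we scale it to~$1$. Conjugation of the corresponding Lie symmetry operator gives a symmetry $R=\tau\p^2+\xi\p+\cdots\in\cR$.

Choose a field~\eqref{EqField} with $R\in\FF(\p)$ and $\tau\in k$. If $\tau=1$, then $\xi=\sigma$ is the leading coefficient of $R+H$, and we also require $\sigma\in k$. By Lemma~\ref{LemDescent} we can replace $U$ by an element of $\FF$ for which there is an intertwiner $S\colon L_P\to L_U$ in $\FF(\p)$ with $SRS^{-1}$ differential. The function $Y=U_x$ then satisfies~\eqref{EqDet} with the same $\tau$ and~$\xi$.

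\emph{Step 1. If $\tau=1$ and $\sigma$ is constant, then $t$ is algebraic over~$k$.}
This is trivial if $F=\CC$. Suppose that $F\ne\CC$ and that $t$ is transcendental over~$k$.

We first eliminate the~$y_i$. A primitive that is algebraic over a differential field containing $\CC$ belongs to that field. So we may assume that $y_m$ is transcendental over $\FF'=\cM_x\cdot k(y_1,\dots,y_{m-1})$. Apply Lemma~\ref{LemGauss}, with $\rho=1$ and $\fm$ a power of~$y_m$, to the valuation of $\FF'(y_m)$ at $y_m=\infty$. It replaces $S$ and $U$ by their counterparts over~$\FF'$. Equation~\eqref{EqDet}, which here reads $Y_t+\sigma Y_x=0$, survives the reduction. After $m$ such steps we have $U\in\cM_x\cdot k$ and $Y=Y_0(x-\sigma t)$.

For a generic constant $x_1$, all derivatives of $Y_0$ evaluated at $x_1-\sigma t$ lie in~$k$. As $t$ is transcendental over~$k$, the argument of $Y_0$ is transcendental over $\CC\langle Y_0\rangle$. A transformation~\eqref{EqEquiv} with $\tilde t=t$ and $\tilde x=x-\sigma t$ turns $L_U$ into a stationary equation whose potential has the derivative~$Y_0$. Neither this transformation nor conjugation by $S$ changes the leading coefficients of symmetries. The field $\tilde F$ of the new equation therefore contains~$F$. By Lemmas~\ref{LemX} and~\ref{LemTrdeg}, $t$ is algebraic over $\tilde F$ and hence over~$k$. This is a contradiction.

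In this case we adjoin $t$ to $k$ from now on.

\emph{Step 2. Choice of a point.}
We use the embedding~\eqref{EqEmb} at

(i) a pole of $\tau$, if $\tau$ is nonconstant;

(ii) a pole of $\sigma$, if $\tau=1$ and $\sigma$ is nonconstant;

(iii) a pole of $t$, if $\tau=1$ and $\sigma$ is constant.

\noindent We claim that $\rho\preceq1$. In case~(iii) this follows from $1=t_t\asymp\rho t$. In cases (i) and~(ii), suppose that $\rho\succ1$. Then $\xi\succ\tau$, and the leading monomial of $\xi$ contains a negative power of~$z$. This is obvious in case~(ii), and in case~(i) it follows from $\xi\succeq\xi_x\asymp\rho\tau$. Applying~\eqref{EqEst} twice, we get $\xi_{tt}\asymp\rho^2\xi$. On the other hand, Lemma~\ref{LemGauss} gives $Y\preceq\rho$, whence
\[
\tau Y_t\preceq\rho^2\tau\prec\rho^2\xi,\qquad \xi Y_x+3\xi_xY\preceq\rho\xi\prec\rho^2\xi.
\]
This contradicts~\eqref{EqDet} and proves the claim.

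\emph{Step 3. Passage to the limit.}
By Lemma~\ref{LemGauss}, $U\preceq1$, and there is a stationary rational intertwiner $L_P\to L_{P_0}$, where $P_0=\bar U+c\in\cM_x$ and $c\in\CC$. It remains to identify~$P_0$.

In all three cases $\xi\succeq\rho\tau$. Since $Y\preceq1$, it follows from~\eqref{EqEst} that $\tau Y_t\prec\xi$. Write $\xi=\fm(\xi_0+o(1))$, where $\fm$ is a monomial and $\xi_0$ is a nonzero affine function of~$x$. Let $\lambda\in\CC$ be the residue of $\fm_t/\fm$. Then $\xi_{tt}=\fm(\lambda^2\xi_0+o(1))$. Dividing~\eqref{EqDet} by $\fm$ and reducing, we obtain
\[
\xi_0P_0''+3\xi_0'P_0'=\tfrac12\lambda^2\xi_0.
\]
If $\xi_0$ is constant, then $P_0$ has the first form in~\eqref{EqP0}. If $\xi_0$ is proportional to $x-x_0$, then $P_0$ has the second form, with $c_2=\lambda^2/16$. Lemma~\ref{LemClear} provides the differential intertwiner.

For the first form, equations~\eqref{EqDet} have a five-dimensional solution space. For the second, they are satisfied by $\xi=\frac12\tau_t(x-x_0)$ whenever $\tau_{ttt}=16c_2\tau_t$.
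\end{proof}

\begin{definition}
Consider all equations that are defined on subdomains and are Darboux equivalent there to a given equation. One of them for which $\dim\fg$ is largest is called a \emph{model} of this Darboux class.
\end{definition}

A model exists by Theorem~\ref{ThLie}, and it remains a model when its domain is shrunk. We always work inside the domain of a model.

\begin{proposition}\label{PropCompare}
Let $L_{V_0}$ be a model and let $L_V$ be an equation of its class with $\dim\fg(V)\geqslant3$. Then $\fg(V)\subseteq\fg(V_0)$, and $L_V$ is a Darboux transform of~$L_{V_0}$. Moreover, a model for the potential $\mu x^{-2}$ has a five-dimensional algebra iff $\mu=n(n+1)$ with $n\in\mathbb Z$.
\end{proposition}

\begin{proof}
By Theorem~\ref{ThLie} we may assume that $V_0=\mu x^{-2}$ and
\[
V=\mu_1(x-q(t))^{-2}+\Phi(t,x),
\]
where $\Phi$ is at most quadratic in~$x$. Let $S\colon L_{V_0}\to L_V$ be a rational intertwiner.

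Solving~\eqref{EqInt} recursively, one finds a formal intertwiner $L_0\to L_{\mu x^{-2}}$ of the form $\sum_{j\geqslant0}c_jx^{-j}\p^{-j}$. Applying a transformation~\eqref{EqEquiv} to the analogous operator for~$\mu_1$, we get a formal intertwiner $L_\Phi\to L_V$ with coefficients in $\cM_t(x)$. The recursion given by~\eqref{EqInt} also shows that every formal intertwiner $L_0\to L_\Phi$ has coefficients polynomial in~$x$. Hence $S$ has coefficients in $\cM_t(x)$, and $S\in\cM_t(x)(\p)$ by Lemma~\ref{LemDescent}. Lemma~\ref{LemGauss} for the valuation at $x=\infty$ now gives $\Phi_x=0$. Multiplying $S$ by a function of~$t$, we make $\Phi=0$.

If $\mu_1=0$, then $\mu=0$ by maximality, and there is nothing more to prove. Let $\mu_1\ne0$. For~$V$, equation~\eqref{EqDet} splits into $\xi_{tt}=0$ and $\sigma=\tau q_t-\frac12\tau_tq$. Thus $\fg(V)\subset\fg(0)$, and $\tau$ runs through all polynomials of degree at most two. The values $\tau=1$ and $\tau=t$ give $q_{tt}=0$. So there is a transformation~\eqref{EqEquiv} with $\tilde x=x-q(t)$ that preserves the heat equation. After it we have, at $x=0$,
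\[
V=\mu_1x^{-2},\qquad V_0=\mu_0x^{-2}+O(1),
\]
where $\mu_0=\mu$ if $q\equiv0$ and $\mu_0=0$ otherwise.

Apply part~1 of Lemma~\ref{LemGauss} to the valuation at $x=0$, with $\theta=x\p$ in place of~$\p$. We get $S=x^m(r(\theta)+o(1))$ with $0\ne r\in\cM_t(\theta)$, and $S_t\preceq S$. Put $\mu_i=\nu_i^2-\frac14$ and $p_i(\theta)=(\theta-\frac12)^2-\nu_i^2$. The leading terms of~\eqref{EqInt} give
\[
p_1(\theta+m)\,r(\theta)=r(\theta-2)\,p_0(\theta).
\]
Comparing zeros and poles modulo~$\mathbb Z$, we see that $\nu_1\in\pm\nu_0+\mathbb Z$. The Darboux transformations built from $x^{1/2\pm\nu}$ replace $\nu$ by $\nu\pm1$. Hence $L_V$ is a Darboux transform of $L_{\mu_0x^{-2}}$.

If $\mu_0=0$, then $\mu=0$ by maximality. Therefore $V_0=\mu_0x^{-2}$ in every case, and $\fg(V)\subseteq\fg(V_0)$. The last statement is the case $\nu_0=\frac12$ of the congruence, together with the same Darboux transformations.
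\end{proof}

\begin{theorem}\label{ThModel}
Let $L_{V_0}$ be a model of a Darboux class. Then $\fg(V)\subseteq\fg(V_0)$ for every equation $L_V$ of this class. If $\dim\fg(V_0)\geqslant3$ and $\fg(V)\ne0$, then every Lie symmetry operator of $L_V$ has the form $EQ_0E^{-1}$, where $E\colon L_{V_0}\to L_V$ is a differential intertwiner and $Q_0$ is a Lie symmetry operator of~$L_{V_0}$.
\end{theorem}

\begin{proof}
We may assume that $\fg(V)\ne0$ and, by Theorem~\ref{ThLie}, that $V$ is stationary. If $\fg(V_0)\subseteq\langle\p_t\rangle$, then both algebras equal $\langle\p_t\rangle$ by maximality.

Otherwise Proposition~\ref{PropKey} shows that $L_V$ is a Darboux transform of a stationary $L_{P_0}$ with $\dim\fg(P_0)\geqslant3$. By Proposition~\ref{PropCompare}, $\p_t\in\fg(P_0)\subseteq\fg(V_0)$, and $L_{P_0}$ is a Darboux transform of~$L_{V_0}$. Hence so is~$L_V$. This proves the inclusion if $\dim\fg(V)=1$. If $\dim\fg(V)\geqslant3$, the inclusion is part of Proposition~\ref{PropCompare}.

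Let $Q$ be a Lie symmetry operator of~$L_V$, and let $Q_1$ be one of $L_{V_0}$ with the same projection. Since their coefficients of $\p^2$ and $\p$ agree, the map $E\mapsto QE-EQ_1$ does not raise the order of an intertwiner $L_{V_0}\to L_V$. By Lemma~\ref{LemDim} it acts on a nonzero finite-dimensional space of differential intertwiners, so it has an eigenvector~$E$. Then $QE=E(Q_1+\lambda)$ for some $\lambda\in\CC$.
\end{proof}

\section{Classification of potential symmetries}\label{SecClassification}

\begin{theorem}\label{ThMain}
For every equation $L_V$, the set $\fp(V)$ is a Lie algebra of dimension $0$, $1$, $3$ or~$5$. It is the projection of the Lie symmetry algebra of a single potential system, and if it is nonzero, it equals the algebra $\fg$ of a model. We have $\fp(V)\ne0$ iff a transformation~\eqref{EqEquiv} brings $V$ to the form
\begin{equation}\label{EqCrum}
V=P(x)-2\bigl(\ln W(\psi^1,\dots,\psi^p)\bigr)_{xx},\qquad L_P\psi^i=0,\quad p\geqslant0.
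\end{equation}
Moreover,

\vspace{1ex}
1. $\dim\fp(V)=3$ iff one can take $P=\mu x^{-2}$ with $\mu\notin\{n(n+1)\mid n\in\mathbb Z\}$, and then
\[
\fp(V)=\langle\p_t,\ 2t\p_t+x\p_x,\ t^2\p_t+tx\p_x\rangle;
\]

2. $\dim\fp(V)=5$ iff one can take $P=0$, and then
\[
\fp(V)=\langle\p_t,\ 2t\p_t+x\p_x,\ t^2\p_t+tx\p_x,\ \p_x,\ t\p_x\rangle.
\]
In these two cases the potential symmetries of $L_V$ of all orders are exactly the operators $DQD^{-1}$, where $Q$ is a Lie symmetry operator of this one equation $L_P$ and $D\colon L_P\to L_V$ is a differential intertwiner.
\end{theorem}

\begin{proof}
Let $L_{V_0}$ be a model. By definition, $\fp(V)$ is the union of the algebras $\fg(U)$ over all $L_U$ of which $L_V$ is a Darboux transform. Theorem~\ref{ThModel} gives $\fp(V)\subseteq\fg(V_0)$. Suppose that one of these algebras $\fg(U)$ is nonzero. If $\dim\fg(V_0)=1$, then $\fg(U)=\fg(V_0)$. Otherwise $L_U$, and hence $L_V$, is a Darboux transform of~$L_{V_0}$. In both cases $\fp(V)=\fg(V_0)$, and one potential system realizes this algebra.

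The criterion~\eqref{EqCrum}, which is essentially contained in~\cite{PKI}, follows from Theorem~\ref{ThLie}. Items 1 and~2 follow from Theorem~\ref{ThLie} and the last statement of Proposition~\ref{PropCompare}. In these two cases $L_P$ is a model. If $R=D_1Q_1D_1^{-1}$ is a nonconstant potential symmetry, then Theorem~\ref{ThModel} gives $Q_1=EQE^{-1}$, and we take $D=D_1E$.
\end{proof}

Put $\Gamma=x+2t\p$. The differential symmetries of the heat equation form the Weyl algebra generated by $\p$ and~$\Gamma$; see~\cite{KP} or Lemma~\ref{LemDim}. Theorem~\ref{ThMain} therefore solves the problem stated in~\cite{IP}.

\begin{corollary}\label{CorHeat}
The potential symmetries of the heat equation are exactly the operators $GQG^{-1}$, where $G$ is a nonzero element of the Weyl algebra and $Q\in\langle1,\p,\Gamma,\p^2,\Gamma\p,\Gamma^2\rangle$.
\end{corollary}

\begin{note}
For $Q=\Gamma^2$, the choices $G=\p$ and $G=\Gamma\p+2$ give
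\[
\Gamma^2+4t+2x\p^{-1}\qquad\mbox{and}\qquad\Gamma^2+4t+2\p^{-1}x.
\]
These are the projective potential symmetries associated with the characteristics $1$ and $x$ in~\cite[Section~8]{PKI}.
\end{note}

Theorem~\ref{ThMain} also extends Lie's symmetry criterion of reducibility. Up to a point transformation, an equation is a Darboux transform of the heat equation iff it has four potential symmetries with linearly independent projections. These may come from four unrelated potential systems. For stationary equations, the generalized Kolmogorov problem has the following explicit solution.

\begin{corollary}\label{CorKolm}
A stationary equation $L_P$ is connected with the heat equation by a chain of point transformations, time-dependent Darboux transformations and their inverses iff
\[
P=P_0-2\bigl(\ln W(\varphi^1,\dots,\varphi^p)\bigr)'',
\]
where $P_0(x)$ is a polynomial of degree at most two and the functions $\varphi^i(x)$ form a basis of an $H_{P_0}$-invariant space. The same criterion, with both forms~\eqref{EqP0} allowed for~$P_0$, characterizes the equations connected with some $L_{\mu x^{-2}}$.
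\end{corollary}

\begin{proof}
The stated form of $P$ means that there is a stationary differential intertwiner $L_{P_0}\to L_P$, so sufficiency follows from Theorem~\ref{ThLie}. Conversely, all point transformations can be moved to one end of the chain, and Proposition~\ref{PropKey} applies. If the chain ends at the heat equation and $P_0$ has the second form~\eqref{EqP0}, then $\mu=n(n+1)$ with $n\geqslant0$ by Proposition~\ref{PropCompare}. Such a $P_0$ is obtained from a polynomial by the successive stationary Darboux transformations built from $(x-x_0)^j\exp\bigl(\frac12\sqrt{c_2}\,(x-x_0)^2\bigr)$, $j=1,\dots,n$.
\end{proof}

\section{On existence and orders of potential symmetries}\label{SecOrders}

\begin{definition}
A function $P(x)$ is a \emph{string potential} if $H=H_P$ and some ordinary differential operator $A$ satisfy
\[
[H,A]=\lambda A\ne0,\quad\lambda\in\CC,\qquad\mbox{or}\qquad[H,[H,A]]=0\ne[H,A].
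\]
\end{definition}

This holds iff $L_P$ has a nonstationary differential symmetry (cf.~\cite{Serg}). Indeed, the two relations give the symmetries $e^{-\lambda t}A$ and $A-t[H,A]$. Conversely, one takes the Jordan form of $\p_t$ on the finite-dimensional spaces of Lemma~\ref{LemDim}. Examples include potentials expressed through Painlev\'e transcendents~\cite{CIJN,FN} and those of periodic dressing chains with nonzero shift~\cite{VS}.

We call $P$ \emph{exceptional} if, on some polydisc, the field $F$ contains a nonconstant $f$ such that $dt=df/f_t$ has no poles on the compact Riemann surface of $\CC(f,f_t)$. In that case $t$ is transcendental over~$F$. By Lemma~\ref{LemX}, $x$ is then algebraic over $\CC\langle P_x\rangle$. In particular, periodic potentials and potentials that satisfy no algebraic differential equation are not exceptional.

\begin{theorem}\label{ThOrders}
Let $P$ be stationary, let $D_0\colon L_P\to L_V$ be a differential intertwiner, and put $R_0=D_0HD_0^{-1}$.

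1) If $P$ is a string potential, then the strict orders of the potential symmetries of $L_V$ are unbounded.

2) Suppose that $P$ is not a string potential, and that either $V=P$ or $P$ is not exceptional. Then every potential symmetry of $L_V$ equals $aR_0+b$ with $a,b\in\CC$.
\end{theorem}

\begin{proof}
1) Let $G$ be a nonstationary differential symmetry of~$L_P$. For large $n$ put $D_n=D_0(H^n+G)$ and $R_n=D_nHD_n^{-1}$. Then
\[
R_n-R_0=D_0\,G_t\,(H^n+G)^{-1}D_0^{-1}
\]
is nonzero and has order $\ord G_t-2n$. Take representations of $R_n$ and $R_0$ with intertwiners of the least orders. These intertwiners have a common right multiple $B\ne0$ of order at most $s(R_n)+s(R_0)$. The operator $(R_n-R_0)B$ is differential and nonzero, so its order is nonnegative. Hence
\[
s(R_n)\geqslant2n-\ord G_t-s(R_0).
\]

2) We first show that $\fp(V)=\langle\p_t\rangle$. Otherwise Proposition~\ref{PropKey} and Lemma~\ref{LemClear} give stationary differential intertwiners $E\colon L_{P_0}\to L_P$ and $E'\colon L_P\to L_{P_0}$. The equation $L_{P_0}$ has a nonstationary Lie symmetry operator~$Q$. Then $EQE'$ is a nonstationary differential symmetry of~$L_P$, contrary to the assumption.

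Up to scaling and adding a constant, a nonconstant potential symmetry is therefore $R=DH_{P_1}D^{-1}$, where $P_1$ is stationary and $D\colon L_{P_1}\to L_V$ is a differential intertwiner.

\emph{The case $V=P$.} The derivation $\p_t$ has an eigenvector among the differential intertwiners $L_{P_1}\to L_P$ of order at most $\ord D$. Adding a constant to $P_1$ multiplies all these intertwiners by an exponential in~$t$, so we may assume that the eigenvector is stationary. Lemma~\ref{LemClear} then gives a stationary differential intertwiner $E'\colon L_P\to L_{P_1}$. The differential symmetries $DE'$ and $D_0$ of $L_P$ must be stationary. Hence $D$ is stationary and $R=H=R_0$.

\emph{The case of a nonexceptional $P$.} We claim that $F=\CC$. Otherwise take a nonstationary $N\in\cR$ and use the embedding~\eqref{EqEmb} at a pole of~$dt$, where $\rho\preceq1$. It expands $N$ in $\cM_x(\p)((\ell^{-1}))((z))$, with $z$ and $\ell$ central. Write $N=\fm(N_0+o(1))$ with a monomial $\fm$ and $0\ne N_0\in\cM_x(\p)$. Then $[N_0,H]=\lambda N_0$, where $\lambda$ is the residue of $\fm_t/\fm$. If $\lambda\ne0$, Lemma~\ref{LemClear} shows that $P$ is a string potential. Hence $N_0$ is a stationary symmetry.

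If $\fm=1$, we replace $N$ by $N-N_0$ and repeat this argument once. So we may assume that $\fm\ne1$. The symmetry $N_0^{-1}N=\fm(1+\varepsilon)$, $\varepsilon\prec1$, satisfies
\[
\frac{\fm_t}{\fm}(1+\varepsilon)+\varepsilon_t=[\varepsilon,H],\qquad
\varepsilon_t\prec\frac\rho\ell\preceq\frac{\fm_t}{\fm}.
\]
Comparing the coefficients of the leading monomial of $\fm_t/\fm$, we find $A\in\cM_x(\p)$ such that $[A,H]$ is a nonzero constant. Lemma~\ref{LemClear} with $Z=\langle1,A\rangle$ again shows that $P$ is a string potential. This contradiction proves the claim.

By Lemma~\ref{LemIter}, the symmetry $R'=D_0^{-1}RD_0$ of $L_P$ is now stationary. Lemma~\ref{LemDescent} with $\FF=\cM_x$ gives a stationary intertwiner $S\colon L_P\to L_U$ such that $SR'S^{-1}$ is a Lie symmetry operator. It has the same projection as~$H_U$, so it equals $H_U+b$. Thus $R'=H+b$ and $R=R_0+b$.
\end{proof}

\begin{corollary}\label{CorStat}
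For a stationary equation $L_P$ the following conditions are equivalent:

1) it has a pure potential symmetry;

2) it has potential symmetries of arbitrarily large strict order;

3) $P$ is a string potential.
\end{corollary}

By Theorem~\ref{ThLie}, this covers all equations with $\fg(V)\ne0$. If $\fg(V)=0$, then every nonconstant potential symmetry is pure, and the criterion is~\eqref{EqCrum}. Together these give a necessary and sufficient condition for the existence of pure potential symmetries in the whole class~\eqref{EqGen}.

\begin{note}
Let $P$ solve the first Painlev\'e equation in the form $P''=3P^2+x$. The operator
\[
G=\p^3-\tfrac32P\p-\tfrac34P'+\tfrac14t
\]
satisfies $G_t=[G,H]=\frac14$, so it is a symmetry of~$L_P$ (cf.~\cite{FN}). Then $GHG^{-1}=H+\frac14G^{-1}$ is a potential symmetry of strict order three. The initial and potential equations are both stationary here, and each has only one nontrivial Lie symmetry. Thus the sufficient condition at the end of~\cite[Theorem~10]{PKI} is not necessary.
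\end{note}

\begin{note}
A polynomial $P=cx^d+\cdots$ of degree $d\geqslant3$ is not a string potential, by a leading-symbol argument of the kind used in~\cite{Dix}. Give $x$ and $\p$ the weights $2$ and~$d$, so that $H$ has the leading symbol $h=cx^d-\eta^2$. By~\eqref{EqRec}, a differential symmetry is polynomial in~$x$. Write it as $f(t,H)+G_1$, where $G_1$ is zero or has a leading symbol $g$ with $\{h,g\}\ne0$. In the second case, \eqref{EqInt} forces $\{h,g\}$ to be a multiple of a power of~$h$. This would make the nonzero holomorphic differential $dx/\eta$ on the compactified curve $h=1$ exact. Hence $G_1=0$ and $f_t=0$. For example, $u_t=u_{xx}-x^4u$ has no pure potential symmetries of any order.
\end{note}

\section{Discussion}

The main results, for equations~\eqref{EqGen} with analytic coefficients, are the following.
\begin{itemize}
\item
Each Darboux class has a model whose projected Lie symmetry algebra contains those of all members (Theorem~\ref{ThModel}).
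\item
The projections of all potential symmetries of an equation form a Lie algebra of dimension $0$, $1$, $3$ or~$5$. In the last two cases all potential symmetries are conjugates of Lie symmetries of one equation (Theorem~\ref{ThMain}). This includes their complete description for the heat equation (Corollary~\ref{CorHeat}).
\item
Corollary~\ref{CorStat} and formula~\eqref{EqCrum} give the existence criterion asked for in Problem~3 of~\cite{PKI}. Theorem~\ref{ThOrders} answers Problem~2 of~\cite{PKI}, on the boundedness of orders, apart from the case stated below. Corollary~\ref{CorKolm} solves the generalized Kolmogorov problem for stationary equations.
\end{itemize}

The proofs use analyticity, and we make no claim for merely smooth coefficients. We have not counted the inequivalent characteristics that give simplest potential symmetries, which is Problem~1 of~\cite{PKI}. Two further questions remain.

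\begin{problem}
Do exceptional potentials exist? Theorem~\ref{ThOrders} leaves the boundedness of orders undecided only for equations with $\fg(V)=0$ that are Darboux transforms of an exceptional potential which is not a string potential.
\end{problem}

\begin{problem}
For time-dependent coefficients, Theorem~\ref{ThMain} characterizes the Darboux transforms of the heat equation by their symmetries, but it is not a finite test on $A$, $B$ and~$C$ as sought in Problem~4 of~\cite{PKI}. Can $\dim\fp(V)$ be computed algorithmically when the coefficients are algebraic functions?
\end{problem}

\end{document}
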